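\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Distances and Diameter of the Alternating Sign Matrix Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an additive $O(\sqrt n)$, the distance between any two vertices in the 1-skeleton of the $n\times n$ alternating sign matrix polytope. To the same accuracy, the diameter is $2n/3$, the radius is $n/3$, and the largest distance from a vertex to the nearest permutation matrix is $n/6$.
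\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

An \emph{alternating sign matrix} (ASM) is a square matrix with entries in $\{0,1,-1\}$ in which the nonzero entries of each row and column alternate in sign, beginning and ending with $1$. The polytope $\ASM_n$ is the convex hull of the $n\times n$ ASMs. It was introduced independently by Striker \cite{Str} and by Behrend and Knight \cite{BK}. It has dimension $(n-1)^2$, its vertices are the ASMs, and it contains the Birkhoff polytope.

The 1-skeleton of the Birkhoff polytope has diameter at most $2$ \cite{BR}. Much less is known about the 1-skeleton of $\ASM_n$. Striker \cite{Str} showed that its edges correspond to reversing one directed cycle in a square ice configuration. Naddef's theorem on $0/1$-polytopes \cite{Nad} bounds its diameter by $(n-1)^2$, and an elementary argument (Lemma~\ref{lem:diagonal}) gives $2n$. For cycle reversals in general planar graphs, computing distances is NP-hard \cite{ACH}. The problem of bounding the distance from an ASM to the nearest permutation matrix is stated by Dinkelman \cite{Din}, who traces it to Brualdi and Dahl \cite{BD} and to Lascoux.

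This paper solves that problem asymptotically, with the sharp constant, and does the same for the diameter and the radius. We know of no earlier asymptotic formula for any of the three. All of them follow from a formula for the distance between two arbitrary vertices.

\noindent The following notation is used throughout, with $n\ge2$.
\begin{itemize}
\item $\dist(A,B)$ is the distance between $A$ and $B$ in the 1-skeleton of $\ASM_n$.
\item The \emph{corner sums} of an $n\times n$ matrix $X$ are $c_X(i,j):=\sum_{k\le i,\,l\le j}x_{kl}$ for $0\le i,j\le n$.
\item $\osc f:=\max f-\min f$, and $\omega(X,Y):=\osc(c_X-c_Y)$. Note that $\omega$ satisfies the triangle inequality.
\end{itemize}

\begin{thm}[Distance]\label{thm:distance}
Any two $n\times n$ ASMs $A$ and $B$ satisfy
\[
\omega(A,B)\le\dist(A,B)\le\omega(A,B)+600\sqrt n .
\]
\end{thm}

The diameter is the largest distance between two vertices. The radius is the least $r$ such that some vertex is within distance $r$ of all others.

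\begin{thm}[Diameter and Radius]\label{thm:diameter}
We have
\[
\Big\lfloor \frac{2n}3\Big\rfloor\le\diam(\ASM_n)\le \frac{2n}3+600\sqrt n,
\qquad
\frac12\Big\lfloor \frac{2n}3\Big\rfloor\le\rad(\ASM_n)\le \frac n3+601\sqrt n .
\]
\end{thm}

\begin{thm}[Nearest Permutation Matrix]\label{thm:perm}
Every $n\times n$ ASM is within distance $n/6+608\sqrt n$ of a permutation matrix. Some $n\times n$ ASM is at distance at least $\frac12\lfloor n/3\rfloor$ from every permutation matrix.
\end{thm}

The constant $1/6$ comes from a continuous problem. A \emph{quasi-copula} is a function $Q$ on $[0,1]^2$ that is nondecreasing and $1$-Lipschitz in each variable, with $Q(x,0)=Q(0,y)=0$, $Q(x,1)=x$ and $Q(1,y)=y$ \cite{GQRS}. The \emph{mass} it gives to a rectangle $[x,x']\times[y,y']$ is $Q(x,y)+Q(x',y')-Q(x,y')-Q(x',y)$. It is a \emph{copula} if all these masses are nonnegative. The link between ASMs and quasi-copulas is due to Aguil\'o, Su\~ner and Torrens \cite{AST}. The least possible mass of a rectangle is $-1/3$ \cite{NQRU}, and negative rectangles have been used to measure how far $Q$ is from a copula \cite{DSMK}. We find the exact worst case in the uniform norm.

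\begin{thm}[Quasi-copulas]\label{thm:copula}
For every quasi-copula $Q$ there is a copula $C$ with $|C-Q|\le 1/12$ everywhere. The constant $1/12$ is best possible.
\end{thm}

\begin{example}
Consider the three vertices
\[
A=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\qquad
D=\begin{pmatrix}0&1&0\\1&-1&1\\0&1&0\end{pmatrix},\qquad
B=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix}
\]
of $\ASM_3$. The function $c_A-c_B$ equals $-1$ at $(1,1)$, equals $1$ at $(2,2)$, and vanishes elsewhere, so $\omega(A,B)=2$. The path $A,D,B$ is therefore a shortest path. Replacing each entry by a multiple of an identity block gives the extremal examples for Theorems~\ref{thm:diameter} and~\ref{thm:perm}.
\end{example}

Section~\ref{sec:prelim} describes the vertices and edges of $\ASM_n$ by \emph{height functions}. Theorem~\ref{thm:distance} is proved in Section~\ref{sec:distance} and Theorem~\ref{thm:diameter} in Section~\ref{sec:diameter}. Section~\ref{sec:perm} contains the proofs of Theorems~\ref{thm:copula} and~\ref{thm:perm}.

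\section{Preliminaries}\label{sec:prelim}
This section collects standard facts about height functions (see \cite{Pro}) and restates the edges of $\ASM_n$ in terms of them.

\subsection{Height Functions}
Let $V=\{0,\dots,n\}^2$ be the square grid and let $\partial V$ be its boundary. The first coordinate is the row, counted from the top. We write $|u-v|$ for the $\ell^1$ distance, and $u,v\in V$ are adjacent if $|u-v|=1$. For a matrix $X$, put
\[
h_X(i,j):=i+j-2c_X(i,j),\qquad\text{so that}\qquad \omega(X,Y)=\tfrac12\osc(h_X-h_Y).
\]

\begin{thm}[{\cite{BK}, \cite[Theorem 2.1]{Str}}]
$\ASM_n$ consists of the real matrices whose rows and columns sum to $1$ and whose initial partial row and column sums lie in $[0,1]$.
\end{thm}

Thus $X\mapsto h_X$ identifies $\ASM_n$ affinely with the polytope of $1$-Lipschitz functions on $V$ that equal $|i-j|$ on $\partial V$.

\begin{defn}[Height Function]
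A \emph{height function} is a $1$-Lipschitz function $h:V\to\mathbb Z$ that equals $|i-j|$ on $\partial V$ and satisfies $h(i,j)\equiv i+j\pmod 2$.
\end{defn}

Height functions are exactly the functions $h_A$ with $A$ an ASM, and we identify $A$ with $h_A$. Comparing with the four corners of $V$ shows that they all lie between the height functions
\[
h_-(i,j):=|i-j|\qquad\text{and}\qquad h_+(i,j):=\min(i+j,\,2n-i-j).
\]
Let $\delta(i,j):=\min(i,j,n-i,n-j)$ be the distance to $\partial V$. Then $h_+-h_-=2\delta$. Each coordinate of $p\in V$ lies in $[\delta(p),n-\delta(p)]$, so
\begin{equation}\label{eq:delta}
|p-q|\le 2n-2\delta(p)-2\delta(q)\qquad\text{for all }p,q\in V.
\end{equation}

\subsection{Edges}
The next lemma is a form of \cite[Theorem 4.4]{Str}.

\begin{lem}\label{lem:edge}
Height functions $h,h'$ are adjacent in the 1-skeleton if and only if $h'-h=\pm2\cdot\one_W$, where $W$ is nonempty and both $W$ and $V\setminus W$ are connected.
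\end{lem}
\begin{proof}
The smallest face containing $h$ and $h'$ is cut out by the inequalities that are tight at both. These correspond to the adjacent pairs $u,v$ at which $h'-h$ takes equal values. Such pairs form a graph on $V$ in which $\partial V$ lies in one component, and the dimension of the face is the number of other components. So the face is an edge exactly when there are two components. Across an adjacent pair joining them, $h'-h$ changes by $\pm2$.
\end{proof}

\begin{lem}\label{lem:diagonal}
Let $b\le n/2$ be a positive integer. Every height function is within distance $2b$ of one that vanishes at $(k,k)$ for all $k\le b$ and all $k\ge n-b$. Any two vertices are within distance $2n$.
\end{lem}
\begin{proof}
Suppose that $h$ vanishes at $(k-1,k-1)$ or at $(k+1,k+1)$, but not at $p=(k,k)$. Then $h(p)=2$. The function $h'(u):=\min(h(u),|u-p|)$ is a height function, and $h-h'=2\cdot\one_W$ with $W=\{u:h(u)=2+|u-p|\}$. The set $W$ contains all shortest paths from its points to $p$, so it is connected. For the same reason, moving horizontally away from $p$ joins each point outside $W$ to $\partial V$ outside $W$. Hence $h$ and $h'$ are adjacent. Moreover $h'$ vanishes at $p$ and wherever $h$ does.

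Working inward from both ends of the diagonal proves the first claim. In at most $n$ steps we can make $h$ vanish on the whole diagonal, which forces $h=h_-$. This proves the second.
\end{proof}

\section{Distances in the 1-Skeleton}\label{sec:distance}
In this section we prove Theorem~\ref{thm:distance}. The lower bound is immediate.

\begin{lem}\label{lem:LB}
$\dist(A,B)\ge\omega(A,B)$.
\end{lem}
\begin{proof}
Adjacent vertices have $\omega=1$ by Lemma~\ref{lem:edge}, and $\omega$ satisfies the triangle inequality.
\end{proof}

For the upper bound, one would like to change the height function one level set at a time. The obstacle is that a level set can have many components and holes, while an edge allows one component and no holes. We first spend $O(\sqrt n)$ steps to reach a height function that is determined by its values on about $\sqrt n$ columns, with room to spare between them. We then write the remaining change as a sum of sets of vertical stripes. The stripes of each set are joined by a horizontal bar, so that each set costs one step.

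Put $m:=\lceil\sqrt n\,\rceil$. If $n<91m$, then $\sqrt n<92$, and Lemma~\ref{lem:diagonal} gives $\dist(A,B)\le 2n<184\sqrt n$. For the rest of the section we assume $n\ge 91m$, so that $m\ge\sqrt n\ge91$. Set
\[
b:=44m,\qquad I:=\{b,b+1,\dots,n-b\},
\]
and note that $n-2b\ge 3m$.

\subsection{Surfaces and Moves}
Let $J\subseteq I$ contain $b$ and $n-b$. We call the points of $I\times J$ \emph{cells}. Two cells are adjacent if they are consecutive in a row or column of $I\times J$, but $|x-x'|$ always denotes distance in $V$. The \emph{rim} consists of the first and last rows and columns.

\begin{defn}[Surfaces and Moves]
A \emph{surface} is a $1$-Lipschitz function $g:I\times J\to\mathbb Z$ with $g(i,j)\equiv i+j\pmod2$. It is \emph{admissible} if $h_-\le g\le h_+$. Two surfaces are related by a \emph{move} if their difference is $\pm2\cdot\one_U$, where $U$ is a nonempty connected set of cells and every component of the complement of $U$ meets the rim.
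\end{defn}

It suffices to check the Lipschitz condition on adjacent cells. Maxima and minima of surfaces are surfaces, and adding $\pm2$ to all values is a move. An admissible surface $g$ extends to a height function by the usual formula for Lipschitz extensions,
\[
Eg(u):=\max\Big(h_-(u),\ \max_{x\in I\times J}\big(g(x)-|u-x|\big)\Big).
\]
Indeed, $Eg$ is $1$-Lipschitz, has the right parity, lies between $h_-$ and $h_+$, and agrees with $g$ on the cells.

If $v$ lies between horizontally adjacent cells $x$ and $x'$, then
\begin{equation}\label{eq:vee}
Eg(v)=\max\big(g(x)-|v-x|,\ g(x')-|v-x'|\big).
\end{equation}
This holds because every cell is reached from $v$ by a shortest path through $x$ or $x'$, and because $h_-(v)$ equals $h_-(x)-|v-x|$ or $h_-(x')-|v-x'|$.

\begin{lem}\label{lem:extend}
If admissible surfaces $g,g'$ are related by a move, then $Eg$ and $Eg'$ are adjacent.
\end{lem}
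\begin{proof}
Say $g'=g+2\cdot\one_U$, and write $H=Eg$ and $H'=Eg'$. Then $H'-H=2\cdot\one_W$ for a set $W$ that avoids $\partial V$ and meets $I\times J$ in $U$.

If $u\in W$, then $H'(u)>h_-(u)$, so $H'(u)=H'(x)-|u-x|$ for some cell $x$. Along a shortest path from $u$ to $x$, the function $H'$ rises at every step, so $H'-H$ never decreases. Thus $u$ is joined within $W$ to $U$.

If $u\notin W$, then $H(u)=H(x)-|u-x|$, where $x$ is a cell or one of the corners $(0,n)$, $(n,0)$. Along a shortest path from $u$ to $x$, the function $H$ rises at every step, so $H'-H$ never increases. Thus $u$ is joined outside $W$ to a cell outside $U$ or to $\partial V$.

By \eqref{eq:vee}, the segment between two adjacent cells lies in $W$ if both are in $U$, and avoids $W$ if neither is. Finally, let $x\notin U$ be a rim cell. On a straight segment leading outward from $x$ to $\partial V$, both $H(v)$ and $H'(v)$ equal $\max(h_-(v),g(x)-|v-x|)$, so this segment avoids $W$. Hence $W$ and $V\setminus W$ are connected, and Lemma~\ref{lem:edge} applies.
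\end{proof}

One move suffices to make all rows rise, or all rows fall, at a chosen place.

\begin{lem}\label{lem:straighten}
Let $g$ be a surface on $I\times I$, let $b\le j<n-b$, and let $\varepsilon=\pm1$. There is a move from $g$ to a surface $g'$ with $g'(i,j+1)-g'(i,j)=\varepsilon$ for all $i$, and with $g'=g-2\varepsilon$ in all columns up to $j$. Each row of $g'$ is obtained from the same row of $g$ by one fixed rule, which commutes with adding constants. The same holds with rows and columns exchanged.
\end{lem}
\begin{proof}
For $\varepsilon=-1$, put
\[
g'(i,y):=\begin{cases}g(i,y)+2,& y\le j,\\ \max\big(g(i,y),\ g(i,j)+2-(y-j)\big),& y\ge j.\end{cases}
\]
The two formulas agree at $y=j$, so $g'$ is a surface, and $g'(i,j+1)=g(i,j)+1=g'(i,j)-1$. A cell $(i,y)$ with $y>j$ is raised exactly when row $i$ falls at every step from $j$ to $y$. So the raised cells form a nonempty initial segment of each row, and this is a move. For $\varepsilon=1$, apply this to $-g$.
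\end{proof}

\begin{defn}[Stripes and Valleys]
A set $U$ of cells is \emph{striped} if
\begin{enumerate}
\item each cell of $U$ is joined by a horizontal path in $U$ to a column contained in $U$;
\item each cell outside $U$ is joined by a horizontal path outside $U$ to a column disjoint from $U$, or to the last column.
\end{enumerate}
Row $r$ is a \emph{valley} of a surface $g$ if $g(r',j)=g(r,j)+1$ for all $j\in J$ and all $r'\in I$ with $|r-r'|=1$.
\end{defn}

\begin{lem}\label{lem:comb}
Suppose that $g$ and $g'=g+2\cdot\one_U$ are surfaces, that $U$ is striped, and that the top row is a valley of both. Then $g$ and $g'$ are joined by at most three moves, through surfaces lying between $g-2$ and $g+2$.
\end{lem}
\begin{proof}
Let $T$ be the top row and let $X=T\setminus U$. Put $g_1:=g+2\cdot\one_{U\cup T}=g'+2\cdot\one_X$. This is a surface: it equals $g+2$ on $T$, it equals $g'$ elsewhere, and $T$ is a valley of $g'$. Since $U$ is striped, $U\cup T$ is connected, and every other cell is joined outside $U\cup T$ to the bottom row or the last column. So passing from $g$ to $g_1$ is a move. The second move leads to $g_1-2$. The third raises the complement of $X$ and leads to $g'$. It is a move because that complement is connected and $X$ lies in the rim.
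\end{proof}

\subsection{Preparing a Surface}
From now on we fix $J=\{j_0<\dots<j_\nu\}$ with $j_0=b$, $j_\nu=n-b$ and $m\le j_{k+1}-j_k<2m$. Then $\nu\le n/m\le m$.

\begin{defn}[Prepared Surface]
A surface $\tau$ on $I\times J$ is \emph{prepared} if
\begin{enumerate}
\item[(P1)] the rows $b,b+2,\dots,b+2m$ are valleys;
\item[(P2)] $|\tau(x)-\tau(x')|\le|x-x'|-6$ for all horizontally adjacent cells $x,x'$;
\item[(P3)] $h_-\le\tau\le h_+-8$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:prepare}
Every ASM $A$ is within distance $131m$ of $E\tau$ for some prepared surface $\tau$ whose first column does not depend on $A$.
\end{prop}
\begin{proof}
We work with surfaces on $I\times I$, in three phases.

\textbf{Phase 1: making room.} Lemma~\ref{lem:diagonal} takes $A$, in at most $2b$ steps, to a height function $h$ that vanishes at $(k,k)$ for $k\le b$ and for $k\ge n-b$. Comparing with these diagonal points, we see that $h=h_-$ whenever $\min(i,j)\le b$ or $\max(i,j)\ge n-b$, and that $h\le h_+-2b$ on $I\times I$. So $h=Eg_0$, where $g_0$ is the restriction of $h$ to $I\times I$, and the first column of $g_0$ does not depend on $A$. By $b/2$ moves through admissible surfaces we reach $g_1:=g_0+b$, which satisfies
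\[
h_-+44m\le g_1\le h_+-44m .
\]
We will make at most $21m$ further moves, each changing any value by at most $2$. So all later surfaces lie between $h_-+2m$ and $h_+-2m$. They are admissible and satisfy (P3).

\textbf{Phase 2: valleys and slack.} Apply the transposed form of Lemma~\ref{lem:straighten} $2m+1$ times, from the top down, so that the first $2m+1$ differences in every column are $+1,-1,+1,\dots,+1$. This gives (P1). Each column is changed by a fixed rule, so the first column is still independent of $A$.

Call the columns from $j_k$ to $j_{k+1}$ a \emph{strip}. In each strip, the differences along a row form a \emph{word} in the letters $+$ and $-$. Apply Lemma~\ref{lem:straighten} $6\nu$ times, from left to right, so that every word ends in ${+}{-}{+}{-}{+}{-}$. Rows that differ by a constant continue to differ by that constant, so (P1) persists. The first column changes by a fixed constant. Let $\tau$ be the restriction of the resulting surface to $I\times J$. Every word has at least three letters of each kind, so $\tau$ satisfies (P2) and is prepared.

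\textbf{Phase 3: sorting.} By \eqref{eq:vee}, the restriction of $E\tau$ to $I\times I$ is obtained by rearranging each word into the \emph{sorted} form ${-}\cdots{-}{+}\cdots{+}$. We reach it by alternating two operations on the current surface $g$. Each acts on all strips at once and fixes the columns in $J$.

\emph{Lowering} applies when every word ends in $-$ and contains a $+$. It replaces $g$ by the surface $\max(g-2,E\tau)$. By \eqref{eq:vee}, a cell has $g>E\tau$ exactly when its word has a $+$ before it and a $-$ after it. So the lowered cells are those between the first $+$ and the final letter. The first $+$ becomes $-$, and the final letter becomes $+$.

\emph{Raising} applies when every word ends in $+$ and contains a $-$. In the strip from $j_k$ to $j_{k+1}$, with $c=j_{k+1}-1$, it replaces $g(i,y)$ by
\[
\max\big(g(i,y),\ g(i,c)+2-|y-c|\big).
\]
The raised cells are those between the last $-$ and the final letter. In particular the two end columns of the strip are fixed, so the result is a surface. The last $-$ becomes $+$, and the final letter becomes $-$.

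Each operation leaves the other applicable. Consider the effect of lowering and then raising on the part of a word before its final letter. If this part is sorted, it is unchanged. Otherwise its first $+$ and its last $-$ are exchanged, so the first $+$ moves to the right. After fewer than $2m$ such rounds these parts are all sorted, and one more lowering sorts the whole words.

Both operations treat all rows by the same rule, which commutes with adding constants, so the top row remains a valley. In each row of each strip, the changed cells form a nonempty interval ending in column $j_{k+1}-1$, so the changed set is striped. By Lemma~\ref{lem:comb}, Phase 3 takes at most $12m$ moves. It ends at the restriction of $E\tau$ to $I\times I$, whose extension is $E\tau$.

Phases 2 and 3 use at most $(2m+1)+6m+12m\le21m$ moves, as promised. By Lemma~\ref{lem:extend}, the total number of steps is at most $2b+b/2+21m=131m$.
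\end{proof}

\subsection{Moving Between Prepared Surfaces}
All surfaces are now on $I\times J$. We number the columns $y=0,\dots,\nu$, and write $(i,y)$ for the cell $(i,j_y)$. Call a function $\ell:I\times J\to\mathbb Z_{\ge0}$ \emph{gentle} if it vanishes on column $0$ and differs by at most $1$ on horizontally adjacent cells. The next lemma writes $\ell+1$ as a sum of only $\max\ell+2$ striped sets, however complicated the level sets of $\ell$ are.

\begin{lem}\label{lem:stripes}
Let $g$ be a surface satisfying (P2). Let $\ell\le L-2$ be gentle, and suppose that $g+2\ell$ is a surface. Define
\[
U_t:=\{(i,y):\ (y-t)\bmod L\le\ell(i,y)\}\quad(0\le t<L),\qquad g_t:=g+2\sum_{s<t}\one_{U_s}\quad(0\le t\le L),
\]
with residues taken in $\{0,\dots,L-1\}$. Then the following hold.
\begin{enumerate}
\item Each $U_t$ is striped, and has no cell in a column $y<t$.
\item $g_L=g+2\ell+2$.
\item Each $g_t$ is a surface, with $|g_t(x)-g_t(x')|\le|x-x'|-2$ for horizontally adjacent $x,x'$. A row that is a valley of both $g$ and $g+2\ell$ is a valley of $g_t$.
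\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\rho=(y-t)\bmod L$. Columns with $\rho=0$ lie in $U_t$, and columns with $\rho=L-1$ are disjoint from it.

Suppose $(i,y)\in U_t$ and $\rho>0$. Then $\ell(i,y)>0$, so $y>0$. Also $\rho-1\le\ell(i,y)-1\le\ell(i,y-1)$, so $(i,y-1)\in U_t$. Moving left within $U_t$ therefore leads to a column congruent to $t$ modulo $L$, whose index is at least $t$.

Suppose $(i,y)\notin U_t$, $\rho<L-1$ and $y<\nu$. Then $\rho+1>\ell(i,y)+1\ge\ell(i,y+1)$, so $(i,y+1)\notin U_t$. Moving right outside $U_t$ therefore leads to a column with $\rho=L-1$ or to the last column.

(2) The set $T(i,y):=\{t:(i,y)\in U_t\}$ consists of the residues of the integers in $[y-\ell(i,y),\,y]$. It has $\ell(i,y)+1$ elements.

(3) On vertically adjacent cells $\ell$ differs by at most $1$, since $g$ and $g+2\ell$ are surfaces. So the two sets $T$ are equal, or one is the other with a single element added. Hence each vertical difference of $g_t$ equals the corresponding difference of $g$ or of $g+2\ell$.

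In passing from $(i,y)$ to $(i,y+1)$, the right end of the interval in (2) increases by $1$, and the left end increases by $0$, $1$ or $2$. So $T$ gains at most one element and loses at most two. Hence each horizontal difference of $g_t$ is within $4$ of that of $g$, and (P2) finishes the proof.
\end{proof}

Lemma~\ref{lem:comb} would cost three moves for each $U_t$. We reduce this to one by using a new valley for each $t$, and repairing all the valleys together at the end.

\begin{lem}\label{lem:batch}
Let $\ell\le L-2$ be gentle, where $L\le m$. If $\tau$ and $\tau+2\ell$ are prepared, then $\dist(E\tau,E(\tau+2\ell))\le L+11$.
\end{lem}
\begin{proof}
Take $U_t$ and $g_t$ from Lemma~\ref{lem:stripes} with $g=\tau$. For $0\le t<L$, let $r_t:=b+2t+2$, and define the \emph{bar} $S_t:=\{(r_t,y):y\ge t\}$. Put
\[
X_t:=\bigcup_{s<t}(S_s\setminus U_s),\qquad f_t:=g_t+2\cdot\one_{X_t}\qquad(0\le t\le L).
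\]
The set $X_t$ lies in valleys of $g_t$, no two of which are adjacent. So all vertical differences of $f_t$ are $\pm1$. Its horizontal differences are within $2$ of those of $g_t$. Thus $f_t$ is a surface, by Lemma~\ref{lem:stripes}(3).

We have $f_{t+1}-f_t=2\cdot\one_{W_t}$ with $W_t=U_t\cup S_t$. By Lemma~\ref{lem:stripes}(1), the bar meets every column contained in $U_t$, so $W_t$ is empty or connected. Now take a cell outside $W_t$. If it is in row $r_t$, it lies in a column $y<t$, and moving left joins it to the rim. Otherwise a horizontal path outside $W_t$ joins it to the last column or to a column disjoint from $U_t$. In the latter case, moving vertically away from row $r_t$ joins it to the rim. So at most $L$ moves lead from $f_0=\tau$ to
\[
f_L=\sigma+2\cdot\one_X,\qquad\text{where }\sigma:=\tau+2\ell+2\text{ and }X:=X_L .
\]

It remains to remove $X$. This set avoids column $0$, because $U_0$ contains that column and the other bars miss it. So $\one_X$ is gentle. Also $X$ avoids the top two rows, so the top row is a valley of both $\sigma$ and $f_L$. Apply Lemma~\ref{lem:stripes} to $\sigma$ and $\one_X$ with $3$ in place of $L$, and apply Lemma~\ref{lem:comb} to each of the three striped sets. This joins $\sigma$ to $f_L+2$ in at most $9$ moves. One more move joins $f_L$ to $f_L+2$, and another joins $\sigma$ to $\tau+2\ell$.

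All the surfaces used lie between $\tau$ and $\tau+2\ell+8$. They are admissible by (P3), so Lemma~\ref{lem:extend} applies.
\end{proof}

\begin{prop}\label{prop:transport}
If $\tau$ and $\tau'$ are prepared and have the same first column, then
\[
\dist(E\tau,E\tau')\le\tfrac12\osc(\tau'-\tau)+52m .
\]
\end{prop}
\begin{proof}
Suppose first that $\tau\le\tau'$. Let $f:=(\tau'-\tau)/2$, $M:=\max f\le n/2$ and $R:=2m$. For $0\le k<R$, put
\[
\ell_k:=\Big\lfloor\frac{f+k}{R}\Big\rfloor,\qquad L_k:=\Big\lfloor\frac{M+k}{R}\Big\rfloor+2 .
\]
Then $\sum_k\ell_k=f$ and $\sum_kL_k=M+2R$. Also $\ell_k\le L_k-2$ and $L_k\le m/4+3\le m$. Since $f$ vanishes on column $0$ and differs by less than $R$ on horizontally adjacent cells, each $\ell_k$ is gentle.

Let $\tau_k:=\tau+2(\ell_0+\dots+\ell_{k-1})$ for $0\le k\le R$. Every $\ell_k$ is a nondecreasing function of $f$. So for any cells $x,x'$, the difference $\tau_k(x)-\tau_k(x')$ lies between the corresponding differences of $\tau$ and $\tau'$. Since also $\tau\le\tau_k\le\tau'$, each $\tau_k$ is a prepared surface. Lemma~\ref{lem:batch} gives
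\[
\dist(E\tau,E\tau')\le\sum_k(L_k+11)=M+26m .
\]

In general, $\mu:=\min(\tau,\tau')$ is prepared and has the same first column. Since $\tau'-\tau$ takes the value $0$, we have $\max(\tau-\mu)+\max(\tau'-\mu)=\osc(\tau'-\tau)$. Apply the first case to $\mu\le\tau$ and to $\mu\le\tau'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
The lower bound is Lemma~\ref{lem:LB}, and the case $n<91m$ was treated above. Otherwise, let $\tau$ and $\tau'$ be given by Proposition~\ref{prop:prepare} for $A$ and $B$. By Lemma~\ref{lem:LB} and the triangle inequality,
\[
\tfrac12\osc(\tau'-\tau)\le\omega(E\tau,E\tau')\le\omega(A,B)+262m .
\]
Proposition~\ref{prop:transport} now gives $\dist(A,B)\le\omega(A,B)+576m$. Finally, $576m\le600\sqrt n$ because $\sqrt n\ge91$.
\end{proof}

\section{Diameter and Radius}\label{sec:diameter}
By Theorem~\ref{thm:distance}, it suffices to find the diameter and radius for $\omega$.

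\begin{lem}\label{lem:diam}
The maximum of $\omega(A,B)$ over pairs of $n\times n$ ASMs is $\lfloor 2n/3\rfloor$.
\end{lem}
\begin{proof}
The function $c_A-c_B$ is $1$-Lipschitz and vanishes on $\partial V$. Let it attain its maximum at $p$ and its minimum at $q$. Then $\omega:=\omega(A,B)\le\delta(p)+\delta(q)$. By \eqref{eq:delta}, $\omega\le|p-q|\le2n-2\omega$, so the integer $\omega$ is at most $2n/3$.

Conversely, write $\lfloor 2n/3\rfloor=\alpha+\beta$ with $\alpha-\beta\in\{0,1\}$. Then $\alpha+2\beta\le2\alpha+\beta\le n$. Take the permutation matrices
\[
A=\begin{pmatrix}0&\Id_\alpha\\ \Id_\alpha&0\end{pmatrix}\oplus\Id_{n-2\alpha},\qquad
B=\Id_{n-2\beta}\oplus\begin{pmatrix}0&\Id_\beta\\ \Id_\beta&0\end{pmatrix}.
\]
Here $c_A-c_B$ equals $-\alpha$ at $(\alpha,\alpha)$ and $\beta$ at $(n-\beta,n-\beta)$.
\end{proof}

\begin{lem}\label{lem:center}
There is a height function $h_0$ with $\omega(h,h_0)\le n/3+1$ for every height function $h$.
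\end{lem}
\begin{proof}
Put $G:=n/6+(h_-+h_+)/3$, and let $p,q\in V$. Bound $h(q)-h(p)$ twice by $h_+(q)-h_-(p)$ and once by $|p-q|$. Using \eqref{eq:delta} and $2\delta=h_+-h_-$, we get
\[
3\big(h(q)-h(p)\big)\le2h_+(q)-2h_-(p)+2n-2\delta(p)-2\delta(q)=2n+3G(q)-3G(p).
\]
Hence $\osc(h-G)\le2n/3$. The function $h-G$ takes both signs, since it equals $-n/6$ at $(0,0)$ and $n/6$ at $(0,n)$.

Let $F:=\max(h_-,\min(G,h_+))$. At every point, $h-F$ lies between $0$ and $h-G$. So $\osc(h-F)\le2n/3$ as well. Let $h_0(i,j)$ be the largest integer that is at most $F(i,j)$ and congruent to $i+j$ modulo $2$. Since $F$ is $1$-Lipschitz and equals $h_-$ on $\partial V$, the function $h_0$ is a height function. As $0\le F-h_0<2$, we have $\osc(h-h_0)\le2n/3+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
Combine Theorem~\ref{thm:distance} with Lemmas~\ref{lem:diam} and~\ref{lem:center}. For the lower bound on the radius, note that the radius of a graph is at least half its diameter.
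\end{proof}

\section{The Nearest Permutation Matrix}\label{sec:perm}
We first approximate an ASM by a doubly stochastic matrix, using Theorem~\ref{thm:copula}. We then round that matrix to a permutation matrix.

\subsection{Approximating Quasi-copulas}
The copula will be built from the restrictions of $Q$ to the two lines $x=1/3$ and $x=2/3$.

\begin{proof}[Proof of Theorem~\ref{thm:copula}]
Multiply both coordinates and all values by $3$. Then $Q$ is defined on $[0,3]^2$, with $Q(x,3)=x$ and $Q(3,y)=y$, and we need $|C-Q|\le1/4$. Put
\[
a(y):=Q(1,y),\qquad z(y):=Q(2,y).
\]
These functions are nondecreasing, from $0$ to $1$ and from $0$ to $2$ respectively.

Let $\|t\|$ be the distance from $t$ to the nearest integer. For $-\frac12\le s\le\frac12$, define
\[
\psi_s(t):=\begin{cases}\frac14+\frac14\operatorname{sgn}(s),&\|t\|\le|s|,\\[2pt] \frac14,&\|t\|>|s|,\end{cases}
\qquad\qquad \varphi_s(w):=\int_0^w\psi_s(t)\,dt .
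\]
The value $\psi_s(t)$ is nondecreasing in $s$, with $\psi_{-1/2}=0$ and $\psi_{1/2}=\frac12$. So $\varphi_s(w)$ is nondecreasing in $w$, while $\varphi_s(w)-w/2$ is nonincreasing. The set $\{t:\|t\|\le|s|\}$ has measure $|s|$ in $[0,1-|s|]$, measure $3|s|$ in $[0,1+|s|]$, and measure $4|s|$ in $[0,2]$. With $s^\pm:=\max(\pm s,0)$, it follows that
\begin{equation}\label{eq:phi}
\varphi_s(1-s)=\frac14-\frac{s^-}2,\qquad \varphi_s(1+s)=\frac14+\frac{s+s^+}2,\qquad \varphi_s(2)=\frac12+s .
\end{equation}

\textbf{The half $x\le3/2$.} Define
\[
C(x,y):=\begin{cases}x\,a(y),&0\le x\le\frac12,\\[2pt] \frac12a(y)+\varphi_{x-1}(z(y)),&\frac12\le x\le\frac32.\end{cases}
\]
The formulas agree at $x=\frac12$. We have $C(0,y)=C(x,0)=0$, and $C(x,3)=x$ by \eqref{eq:phi}. For $y<y'$, the difference $C(x,y')-C(x,y)$ is nondecreasing in $x$, because $a$ and $z$ are nondecreasing and $\psi_s$ is nondecreasing in $s$. So all rectangles in this half have nonnegative mass.

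To bound the error, fix $(x,y)$ and write $q=Q(x,y)$, $a=a(y)$ and $z=z(y)$. If $x\le\frac12$, then $\max(0,x+a-1)\le q\le\min(x,a)$. Therefore
\[
-\tfrac14\le-\min(x,a)\big(1-\max(x,a)\big)\le xa-q\le\min\big(xa,(1-x)(1-a)\big)\le\tfrac14 .
\]
If $x=1+s$ with $|s|\le\frac12$, then monotonicity and the Lipschitz condition give
\[
0\le q\le1+s,\qquad q-s^+\le a\le q+s^-,\qquad q\le z\le q+1-s .
\]
Since $\varphi_s$ is nondecreasing and $\varphi_s(w)-w/2$ is nonincreasing, \eqref{eq:phi} yields
\begin{align*}
C(x,y)-q&\le\frac{s^-}2+\varphi_s(q+1-s)-\frac q2\le\frac{s^-}2+\varphi_s(1-s)=\frac14,\\
C(x,y)-q&\ge-\frac{s^+}2+\varphi_s(q)-\frac q2\ge-\frac{s^+}2+\varphi_s(1+s)-\frac{1+s}2=-\frac14 .
\end{align*}

\textbf{The half $x\ge3/2$.} The function $Q^*(x,y):=y-Q(3-x,y)$ is also a quasi-copula on $[0,3]^2$. Construct $C^*$ from $Q^*$ as above, and put $C(x,y):=y-C^*(3-x,y)$. The error bound and the nonnegativity of masses carry over, and $C(x,0)=0$, $C(x,3)=x$, $C(3,y)=y$. Since $Q^*(1,y)=y-z(y)$ and $Q^*(2,y)=y-a(y)$, both definitions give $C(\frac32,y)=\frac12(a(y)+z(y))$. So $C$ is a copula.

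\textbf{Sharpness.} Let $Q$ be the bilinear interpolation of the corner sums of the matrix $D$ in the introduction. This is the extremal example of \cite{NQRU}. It gives mass $-1$ to $[1,2]^2$, so every copula differs from it by at least $\frac14$ at some corner of this square.
\end{proof}

\subsection{Rounding to a Permutation Matrix}
We use the integrality theorem for network flows (see \cite{Sch}) in the following form. A real flow with integer net supplies can be turned into an integer flow with the same supplies by rounding the value on each arc up or down.

\begin{lem}\label{lem:round}
For every $n\times n$ doubly stochastic matrix $X$, there is a permutation matrix $P$ with $\omega(X,P)\le8\sqrt n$.
\end{lem}
\begin{proof}
Let $m=\lceil\sqrt n\,\rceil$. Split the rows into at most $m$ consecutive groups of size at most $m$, and split the columns in the same way. Let $s_{kl}$ be the sum of $X$ over the block $(k,l)$.

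Form a network with a node $(k,l)$ for each block and a sink for each column group. Send $s_{kl}$ from $(k,l)$ to sink $l$, and send $\sum_{l'<l}s_{kl'}$ from $(k,l)$ to $(k,l-1)$ when $l>1$. The nonzero supplies and demands are group sizes, so they are integers. Rounding this flow gives nonnegative integers $s'_{kl}$ with the same row and column sums as $(s_{kl})$, and with initial partial row sums within $1$ of those of $(s_{kl})$.

Choose a permutation matrix $P$ with $s'_{kl}$ ones in block $(k,l)$. Then $|c_X-c_P|\le m$ at all block corners. The function $c_X-c_P$ is $1$-Lipschitz, and every point of $V$ is within distance $m$ of a block corner. So $|c_X-c_P|\le2m$ everywhere, and $\omega(X,P)\le4m\le8\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Let $A$ be an $n\times n$ ASM. Interpolating the values $Q(i/n,j/n)=c_A(i,j)/n$ bilinearly gives a quasi-copula. Let $C$ be a copula as in Theorem~\ref{thm:copula}. The numbers $nC(i/n,j/n)$ are the corner sums of a doubly stochastic matrix $X$ with $|c_A-c_X|\le n/12$. Hence $\omega(A,X)\le n/6$. Lemma~\ref{lem:round} gives a permutation matrix $P$ with $\omega(A,P)\le n/6+8\sqrt n$, and Theorem~\ref{thm:distance} gives $\dist(A,P)\le n/6+608\sqrt n$.

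For the lower bound, let $k=\lfloor n/3\rfloor$ and take the ASM
\[
A=\begin{pmatrix}0&\Id_k&0\\ \Id_k&-\Id_k&\Id_k\\0&\Id_k&0\end{pmatrix}\oplus\Id_{n-3k}.
\]
The entries in rows and columns $k+1,\dots,2k$ sum to $-k$ in $A$, and to a nonnegative number in any permutation matrix $P$. So $f=c_P-c_A$ satisfies
\[
k\le f(k,k)+f(2k,2k)-f(k,2k)-f(2k,k)\le2\,\omega(A,P).
\]
By Lemma~\ref{lem:LB}, $\dist(A,P)\ge k/2$.
\end{proof}

\begin{remark*}
The leading terms in Theorems~\ref{thm:diameter} and~\ref{thm:perm} are sharp, but we have not determined these quantities exactly, and the constants in front of $\sqrt n$ are not optimized. We do not know the true order of the error in Theorem~\ref{thm:distance}, or whether $\diam(\ASM_n)-2n/3$ is bounded.
\end{remark*}

\end{document}
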